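\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uS}{\underline{\Sigma}}
\newcommand{\Ss}{\Sigma_{\ast}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cov}{\vartriangleleft}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{A Direct Computation of the Gelfand Spectrum in the Covariant Topos Approach to Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Wolters' description of the state space of the covariant topos approach to quantum theory. A unital C*-algebra determines a commutative C*-algebra in the topos of functors on its poset of commutative subalgebras. Wolters showed that the internal Gelfand spectrum of this algebra is described externally by the disjoint union of the ordinary spectra of the subalgebras, suitably topologized. In particular, the external spectrum is spatial.

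Earlier proofs construct the spectrum from a distributive lattice and then interpret that construction in the topos. We check instead that the topology of the disjoint union has the universal property that defines the spectrum. This takes one compactness argument and a few lines of calculation in a frame. The same compactness argument gives Wolters' explicit isomorphism with the frame of regular ideals.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of one theorem. In his comparison of two topos-theoretic approaches to quantum theory, Wolters showed that the state space of the covariant approach, which is defined as a locale inside a topos, can be described by an ordinary topological space \cite[Theorem 2.17, Corollary 2.18]{wol}. We derive this description directly from the definition of the state space.

The reader should know what a frame is and how to read a formula in a functor topos. Both subjects are covered in \cite{mm}. Apart from this we rely on two standard theorems, which are stated in Subsection 2.1.

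\subsection{The Covariant Approach}

Let $A$ be a unital C*-algebra. A \textbf{context} is a commutative C*-subalgebra of $A$ containing the unit of $A$. Inclusion makes the contexts into a poset $\cC(A)$. Heunen, Landsman and Spitters \cite{hls} observed that the functor $\uA:C\mapsto C$, the \textbf{Bohrification} of $A$, is a commutative C*-algebra in the topos $[\cC(A),\Set]$. Following Banaschewski and Mulvey \cite{bm}, such an algebra has a Gelfand spectrum $\uS_{\uA}$. This is an internal locale, whose frame is defined by generators and relations.

Each context $C$ also has an ordinary Gelfand spectrum $\Sigma_{C}$. Wolters' theorem says that $\uS_{\uA}$ corresponds to the projection $\coprod_{C}\Sigma_{C}\to\cC(A)$, for a simple topology on the disjoint union.

\subsection{Earlier Computations of the Spectrum}

The original proof has three stages, which are surveyed in \cite{hlsw}. First, the spectrum is rewritten constructively as a frame of regular ideals of a distributive lattice \cite{coq,cs}. Second, this description is interpreted in the topos by Kripke--Joyal semantics \cite[Theorem 29]{hls}. Third, the resulting frame is mapped to the topology of the disjoint union, and the map is shown to be bijective and to preserve meets and joins \cite{wol}.

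Other routes are known. Spitters \cite{spi} obtains a site for the external spectrum by iterated forcing. Spitters, Vickers and Wolters \cite{svw} reduce to normal distributive lattices, show that the spectrum is a geometric construction, and use local compactness to find its opens. Henry and Townsend \cite{ht} use normal distributive lattices and lax limits to describe all compact regular frames in a presheaf topos. The results of \cite{svw,ht} cover arbitrary functor categories, and so are more general than ours.

Closest to our method is the work of Aravantinos-Sotiropoulos, Karazeris and Wrigley \cite{akw}. They show, by checking a universal property, that the construction of \cite{ht} gives the free internal frame on a presheaf of frames. They also use this to compute internal objects of ideals. Our treatment of meets in the proof of Theorem \ref{thm:main} is a poset version of theirs.\footnote{Their proof is written for categories with weak pullbacks, which $\cC(A)^{\mathrm{op}}$ lacks when $A$ is noncommutative. They attribute the existence of the free internal frame to more general constructions of Caramello and of Wrigley.}

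Two further debts should be recorded. Pairs consisting of a context and a basic open of its spectrum, with covers tested in a single context, appear in \cite{spi}, building on \cite{hls}. Lemma \ref{lem:model} expresses the known fact that in $\Set$ the generators and relations describe the usual Gelfand topology, and its algebraic manipulations are of the kind used in \cite{coq}. We prove all that we need of these ideas.

\subsection{Differences from the Earlier Proofs}

The simplification has two sources.

\begin{itemize}
\item We never build the frame from its presentation, since it is quicker to verify that the proposed answer has the universal property. Hence the identification of the spectrum involves no auxiliary lattice, no ideals and no internal power objects. It also needs no geometricity theorem, no theory of compact regular locales and no constructive Gelfand duality.
\item All the analysis is contained in one inequality, Lemma \ref{lem:dini}, which is proved like Dini's theorem. It replaces Lemmas 2.15 and 2.19 of \cite{wol}, together with the covering arguments in the proof of Theorem 2.17 there.
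\end{itemize}

As in \cite{wol}, we reason classically in $\Set$. Section 2 contains the proofs, and Section 3 is a brief summary.

\section{The State Space}

Subsection 2.1 recalls the definition of the spectrum. Subsection 2.2 proves that it is given by a bundle of topological spaces (Theorem \ref{thm:main}). Subsection 2.3, which is not needed for that result, proves the version stated in terms of regular ideals (Theorem \ref{thm:psi}).

Throughout, $\cC$ is any set of contexts, ordered by inclusion, and $\uA$ is the functor $C\mapsto C$ in $[\cC,\Set]$. The case treated in \cite{wol} is $\cC=\cC(A)$. One may equally take the abelian von Neumann subalgebras of a von Neumann algebra, with or without the trivial one. The upward closed subsets of $\cC$ form a topology $\cO\cC$, with basic opens $\up C=\{C'\in\cC\mid C'\supseteq C\}$.

\subsection{The Definition of the Spectrum}

The first standard theorem is that of Gelfand and Naimark \cite[Section 4.4]{kr}. The character space $\Sigma_{C}$ of a context $C$ is compact Hausdorff, and evaluation identifies the self-adjoint part $C_{sa}$ with the ordered algebra of continuous functions $\Sigma_{C}\to\R$. Thus every positive element is a square, and every $a\in C_{sa}$ can be written as $a^{+}-a^{-}$, where $a^{\pm}=\max(\pm a,0)$ and $a^{+}a^{-}=0$. By Urysohn's lemma, the sets
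\begin{equation}
X^{C}_{a}=\{\lambda\in\Sigma_{C}\mid\lambda(a)>0\},\qquad a\in C_{sa},
\end{equation}
form a basis for the topology of $\Sigma_{C}$.

The second is the theorem of Joyal and Tierney \cite{jt}, \cite[Section C1.6]{joh}, which gives the words `external description' their meaning. We state it for the topos $[\cC,\Set]\simeq\mathrm{Sh}(\cC)$. Given a frame map $p:\cO\cC\to F$, put
\begin{equation}\label{eq:jt}
e_{C}=p(\up C),\qquad \uF(C)=\{x\in F\mid x\leq e_{C}\},
\end{equation}
and for $C\subseteq C'$ let the transition map be $x\mapsto x\wedge e_{C'}$. The theorem says that $\uF$ is an internal frame, and that every internal frame is isomorphic to one of this form. Moreover, if $\uF'$ arises from $p':\cO\cC\to F'$, then restriction is a bijection from the frame maps $f:F'\to F$ with $f\circ p'=p$ to the internal frame maps $\uF'\to\uF$. One calls $p$, or the corresponding map of locales, the \textbf{external description} of $\uF$.

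We use the definition of the spectrum given in \cite[Section 2.2]{hls}, which follows \cite{bm,coq,cs}.

\begin{definition}\label{def:spec}
A \textbf{model} of a unital commutative C*-algebra $C$ in a frame $G$ is a map $d:C_{sa}\to G$ such that, for all $a,b\in C_{sa}$,
\begin{align}
d(1)&=\top, \tag{R1}\\
d(a)\wedge d(-a)&=\bot, \tag{R2}\\
d(-a^{2})&=\bot, \tag{R3}\\
d(a+b)&\leq d(a)\vee d(b), \tag{R4}\\
d(ab)&=(d(a)\wedge d(b))\vee(d(-a)\wedge d(-b)), \tag{R5}\\
d(a)&\leq\textstyle\bigvee_{q\in\Q^{+}}d(a-q). \tag{R6}
\end{align}
Here $\Q^{+}$ is the set of strictly positive rationals. The \textbf{spectrum} is the locale whose frame is presented by these relations. In other words, its frame carries a model through which every model factors by a unique frame map. Read in $[\cC,\Set]$ and applied to $\uA$, this defines $\uS_{\uA}$ up to isomorphism.
\end{definition}

Let $\uF$ be as in \eqref{eq:jt}. A model of $\uA$ in $\uF$ is the same thing as a family of ordinary models $d^{C}:C_{sa}\to\uF(C)$, one for each $C\in\cC$, such that
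\begin{equation}\label{eq:nat}
d^{C'}(a)=d^{C}(a)\wedge e_{C'}\qquad(C\subseteq C',\ a\in C_{sa}).
\end{equation}
Indeed, \eqref{eq:nat} is naturality, and a universally quantified inequality holds internally iff it holds at every context. The ring operations and the finite lattice operations are computed context by context. So is the join in (R6), because the internal $\Q^{+}$ is a constant functor, and a join in $\uF(C)$ remains a least upper bound after passing to any $\uF(C')$ with $C'\supseteq C$.

\subsection{The Spectrum as a Bundle}

The following space was introduced in \cite[Definition 2.16]{wol}.

\begin{definition}\label{def:space}
Let $\Ss=\{(C,\lambda)\mid C\in\cC,\ \lambda\in\Sigma_{C}\}$, and let $\pi:\Ss\to\cC$ be the first projection. For $U\subseteq\Ss$ write $U_{C}=\{\lambda\mid(C,\lambda)\in U\}$. Call $U$ \textbf{open} if
\begin{enumerate}
\item each $U_{C}$ is open in $\Sigma_{C}$;
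\item whenever $C\subseteq C'$, $\lambda\in\Sigma_{C'}$ and $\lambda|_{C}\in U_{C}$, we have $\lambda\in U_{C'}$.
\end{enumerate}
\end{definition}

Both conditions are stable under unions and finite intersections, so they define a topology $\cO\Ss$. For $a\in C_{sa}$ the set
\begin{equation}
B^{C}_{a}=\{(C',\lambda)\in\Ss\mid C'\supseteq C,\ \lambda(a)>0\}
\end{equation}
is open. Its fibre over $C'$ is $X^{C'}_{a}$ if $C'\supseteq C$, and is empty otherwise. In particular $\pi^{-1}(\up C)=B^{C}_{1}$ is open, so $\pi$ is continuous. By the second condition, every open $U$ satisfies
\begin{equation}\label{eq:basis}
B^{C}_{a}\subseteq U\iff X^{C}_{a}\subseteq U_{C}.
\end{equation}
Since the $X^{C}_{a}$ form a basis for $\Sigma_{C}$, it follows that the $B^{C}_{a}$ form a basis for $\Ss$.

\begin{theorem}\label{thm:main}
The external description of the spectrum $\uS_{\uA}$ is $\pi:\Ss\to\cC$. That is, $\cO\uS_{\uA}$ is isomorphic to the internal frame
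\begin{equation}
\cO\uS_{\ast}(C)=\{U\in\cO\Ss\mid U\subseteq\pi^{-1}(\up C)\},
\end{equation}
with transition maps $U\mapsto U\cap\pi^{-1}(\up C')$. The universal model is given at the context $C$ by $a\mapsto B^{C}_{a}$.
\end{theorem}

\begin{corollary}\label{cor:spatial}
The external spectrum of $\uA$ has frame $\cO\Ss$, and is therefore spatial.
\end{corollary}

The proof needs two lemmas. Each concerns a single context $C$, which we drop from the notation.

\begin{lemma}\label{lem:dini}
For $a\in C_{sa}$ and $S\subseteq C_{sa}$ the following are equivalent:
\begin{enumerate}
\item $X_{a}\subseteq\bigcup_{b\in S}X_{b}$.
\item For each $q\in\Q^{+}$ there are $n\geq0$ and $b_{1},\dots,b_{n}\in S$, not necessarily distinct, with $a-q\leq b_{1}^{+}+\dots+b_{n}^{+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume the first statement and fix $q$. As $s$ runs over the sums $b_{1}^{+}+\dots+b_{n}^{+}$, the open sets $\{\lambda\mid\lambda(a)-q<\lambda(s)\}$ form a directed family. They cover $\Sigma_{C}$: if $\lambda(a)\leq0$ take $s=0$, and otherwise take for $s$ a large multiple of $b^{+}$, where $b\in S$ and $\lambda(b)>0$. By compactness one of them is all of $\Sigma_{C}$.

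Conversely, if $\lambda(a)>0$, evaluate the inequality at $\lambda$ for some $q<\lambda(a)$. This gives $\lambda(b_{i})>0$ for some $i$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $d$ be a model of $C$ in a frame.
\begin{enumerate}
\item For all $a,b\in C_{sa}$ we have $d(a)\wedge d(b)\leq d(a^{+}b^{+})$.
\item If $X_{a}\subseteq\bigcup_{b\in S}X_{b}$, then $d(a)\leq\bigvee_{b\in S}d(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R3) and (R4), $d(0)=\bot$ and $d(b-c^{2})\leq d(b)$. Hence $d$ is monotone, and (R5) gives $d(a)\wedge d(b)\leq d(a^{+})\wedge d(b^{+})\leq d(a^{+}b^{+})$.

For the second claim, note that $d(b^{+})\leq d(b)\vee d(b^{-})$ by (R4), while $d(b^{+})\wedge d(b^{-})\leq d(0)=\bot$ by (R5). So $d(b^{+})\leq d(b)$. For each $q\in\Q^{+}$, Lemma \ref{lem:dini} and (R4) now give
\[
d(a-q)\leq d(b_{1}^{+}+\dots+b_{n}^{+})\leq d(b_{1})\vee\dots\vee d(b_{n})\leq\bigvee_{b\in S}d(b).
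\]
Take the join over $q$ and apply (R6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $a\mapsto B^{C}_{a}$ form a model of $\uA$ in $\cO\uS_{\ast}$. Equation \eqref{eq:nat} is immediate, and at each point $(C',\lambda)$ with $C'\supseteq C$ the relations (R1)--(R6) are true statements about the signs of real numbers.

Let $(d^{C})$ be a model of $\uA$ in an internal frame with external description $p:\cO\cC\to F$. We must show that there is exactly one frame map $f:\cO\Ss\to F$ with $f\circ\pi^{-1}=p$ and $f(B^{C}_{a})=d^{C}(a)$ for all $C$ and $a$. There is at most one, because the $B^{C}_{a}$ form a basis. For existence, define the monotone map
\begin{equation}
f(U)=\bigvee\{d^{C}(a)\mid B^{C}_{a}\subseteq U\}.
\end{equation}

First consider joins. Suppose that $B^{C}_{a}\subseteq\bigcup_{i}B^{C_{i}}_{a_{i}}$. Taking fibres over $C$, we see that $X^{C}_{a}$ is covered by the sets $X^{C}_{a_{i}}$ with $C_{i}\subseteq C$. By Lemma \ref{lem:model}(2) and \eqref{eq:nat},
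\[
d^{C}(a)\leq\bigvee_{i:\,C_{i}\subseteq C}d^{C}(a_{i})\leq\bigvee_{i}d^{C_{i}}(a_{i}).
\]
It follows that
\[
f\Big(\bigcup_{i}B^{C_{i}}_{a_{i}}\Big)=\bigvee_{i}d^{C_{i}}(a_{i})
\]
for every family of basic opens. Hence $f(B^{C}_{a})=d^{C}(a)$, and $f$ preserves all joins. By (R1), $f(\pi^{-1}(\up C))=d^{C}(1)=p(\up C)$. Taking joins gives $f\circ\pi^{-1}=p$, and in particular $f(\Ss)=\top$.

Next consider binary meets. Let $B^{C}_{a}\subseteq U$ and $B^{C'}_{b}\subseteq V$, and let $E$ range over the possibly empty set $\up C\cap\up C'$. Since $p$ is a frame map, $d^{C}(a)\wedge d^{C'}(b)\leq e_{C}\wedge e_{C'}=\bigvee_{E}e_{E}$. By \eqref{eq:nat} and Lemma \ref{lem:model}(1),
\[
d^{C}(a)\wedge d^{C'}(b)=\bigvee_{E}\big(d^{E}(a)\wedge d^{E}(b)\big)\leq\bigvee_{E}d^{E}(a^{+}b^{+})\leq f(U\cap V),
\]
where the last step uses $B^{E}_{a^{+}b^{+}}\subseteq B^{C}_{a}\cap B^{C'}_{b}$. Distributivity now gives $f(U)\wedge f(V)\leq f(U\cap V)$, and the reverse inequality holds by monotonicity.
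\end{proof}

\subsection{Regular Ideals}

Theorem 2.17 of \cite{wol} is stated for a particular construction of the spectrum, and names a particular isomorphism. We now prove that statement as well.

Preorder the positive elements of a context $C$ by declaring $x$ to be below $y$ if $x\leq my$ for some $m\in\mathbb{N}$. The associated poset is a lattice $L_{C}$, with bottom $[0]$ and joins $[x]\vee[y]=[x+y]$. For $a\in C_{sa}$ put $D^{C}_{a}=[a^{+}]$. Clearly $X^{C}_{a}$ depends only on $D^{C}_{a}$. The maps $D^{C}_{a}\mapsto D^{C'}_{a}$, for $C\subseteq C'$, make $C\mapsto L_{C}$ into a functor $\uL$.

\begin{definition}
For $T\subseteq L_{C}$ write $D^{C}_{a}\cov T$ if for each $q\in\Q^{+}$ there is a finite, possibly empty, $T_{0}\subseteq T$ with $D^{C}_{a-q}\leq\bigvee T_{0}$. A subfunctor $\uU\subseteq\uL$ is a \textbf{regular ideal} if, for all $C\in\cC$ and $a\in C_{sa}$,
\[
D^{C}_{a}\in\uU(C)\iff D^{C}_{a}\cov\uU(C).
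\]
Let $\cR$ be the set of regular ideals, ordered by inclusion.
\end{definition}

For $\cC=\cC(A)$, this is the frame denoted by $\cO\uS_{\uA}(\mathbb{C}\cdot1)$ in \cite{wol}.

\begin{theorem}\label{thm:psi}
The formula
\begin{equation}
\Psi(\uU)_{C}=\bigcup_{D^{C}_{a}\in\uU(C)}X^{C}_{a}
\end{equation}
defines an isomorphism of frames $\Psi:\cR\to\cO\Ss$.
\end{theorem}

\begin{proof}
For any subfunctor $\uU\subseteq\uL$, the set $\Psi(\uU)$ is the union of all $B^{C}_{a}$ with $D^{C}_{a}\in\uU(C)$, so it is open. For an open $V$, put
\[
\Phi(V)(C)=\{D^{C}_{a}\mid X^{C}_{a}\subseteq V_{C}\}.
\]
This is a subfunctor by \eqref{eq:basis}, and $\Psi\Phi(V)=V$ because the $X^{C}_{a}$ form a basis for $\Sigma_{C}$.

The inequality $D^{C}_{a-q}\leq D^{C}_{b_{1}}\vee\dots\vee D^{C}_{b_{n}}$ says that $a-q\leq m(b_{1}^{+}+\dots+b_{n}^{+})$ for some $m$. So Lemma \ref{lem:dini}, with $S=\{b\mid D^{C}_{b}\in\uU(C)\}$, reads
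\[
D^{C}_{a}\cov\uU(C)\iff X^{C}_{a}\subseteq\Psi(\uU)_{C}.
\]
Thus $\uU$ is a regular ideal iff $\Phi\Psi(\uU)=\uU$. In particular every $\Phi(V)$ is a regular ideal, and $\Psi$ and $\Phi$ are mutually inverse monotone maps between $\cR$ and $\cO\Ss$. An order isomorphism preserves all meets and joins.
\end{proof}

We may apply Theorem \ref{thm:psi} with each $\up C$ in place of $\cC$. The resulting isomorphisms commute with restriction, since $\Psi$ is defined fibre by fibre. Together with Theorem \ref{thm:main}, they identify $\cO\uS_{\uA}(C)$ with the regular ideals of $\uL|_{\up C}$. This is the description of \cite[Theorem 29]{hls} from which the proof in \cite{wol} starts, and here it is obtained as a consequence.

\section{Summary}

Theorem \ref{thm:main} and Corollary \ref{cor:spatial} identify the spectrum of the Bohrification with the bundle $\pi:\Ss\to\cC(A)$ and show that the external spectrum is spatial. These are Corollaries 2.18 and 2.20 of \cite{wol}. Theorem \ref{thm:psi} is Theorem 2.17 of that paper. All three hold for every unital C*-algebra and every set of contexts.

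The proof rests on the fact that a cover of a basic open $B^{C}_{a}$ can be tested in the single fibre $\Sigma_{C}$. There, compactness turns the cover into inequalities in $C$, and the defining relations of the spectrum carry these inequalities into any frame.

\end{document}
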